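\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
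\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Size of generators of arithmetic groups]{On the size of generators of arithmetic groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be the standard order of a division quaternion algebra over $\F_q(T)$ split at $1/T$, and let $n$ be the degree of its reduced discriminant. We show that for large odd $q$ the group $\La^\times$ is generated by elements whose coordinates have degree at most $(1+O(1/\log q))n+O(1)$. We also show that for no odd $q$ can this be lowered to $n+O(1)$.
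\end{abstract}

\maketitle

\section{Introduction}
\noindent\textbf{Notation.}\hfill

$q$ = a power of an odd prime.

$A=\F_q[T]$ and $F=\F_q(T)$.

$K=\F_q((1/T))$, the completion of $F$ at $\infty$; $\cO$ = its valuation ring.

$\cT$ = the Bruhat-Tits tree of $\mathrm{PGL}_2(K)$; $d(\cdot,\cdot)$ = the distance in $\cT$.

$\bar y$, $\Tr(y)$, $\Nr(y)$ = the conjugate, reduced trace and reduced norm of a quaternion $y$.

$\kappa$ = an algebraically closed field containing $\F_q$.

$\omega$ = the canonical bundle of $\P^1$.

\vspace{0.1in}

Consider a division quaternion algebra $D$ over $F$ which splits over $K$. Write $R$ for its set of ramified places and $\fr$ for the product of the corresponding monic primes. As in \cite[Lem.~2.1]{Pap}, present $D$ by
$$
\bi^2=\fa,\qquad \bj^2=\fr,\qquad \bi\bj=-\bj\bi.
$$
Here $\fa$ is a non-square of $\F_q$ when all places in $R$ have odd degree, and a suitable monic prime of even degree otherwise. The \textit{standard order} $\La=A\oplus A\bi\oplus A\bj\oplus A\bi\bj$ is an Eichler order of level $\fa$. Put $\G=\La^\times$ and $n=\deg(\fa\fr)$.

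\begin{defn}
For $\gamma=a+b\bi+c\bj+d\bi\bj\in\G$, let $\norm{\gamma}$ be the largest degree of a non-zero polynomial among $a,b,c,d$. Put $S(B)=\{\gamma\in\G\mid\norm{\gamma}\leq B\}$. For fixed $q$, call $\sigma$ \textit{admissible} if there is a $\delta$ such that $S(\sigma n+\delta)$ generates $\G$ for all $D$ and $\fa$. Let $\sigma_q$ be the infimum of the admissible numbers.
\end{defn}

Papikian \cite{Pap} proved that $S(4n+6)$ generates $\G$, noted that $\sigma_q\geq1/4$, and asked for the least admissible number. We determine $\sigma_q$ in the limit of large $q$. Our main result is:

\begin{thm}\label{thm1}
If $q>7^8$, then $\G$ is generated by the elements $\gamma$ with
$$
\norm{\gamma}\leq n+\frac{4n+144}{\log_7q-8}+19.
$$
\end{thm}

The leading term cannot be lowered, and the remainder cannot be replaced by a constant:

\begin{thm}\label{thm2}
For every odd $q$ there are algebras $D$ with $n$ arbitrarily large such that every generating set of $\G$ contains an element with
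$$
\norm{\gamma}\geq n+\log_qn-\log_q\log_qn-3.
$$
In particular, $1$ is not admissible.
\end{thm}

Thus
$$
1\leq\sigma_q\leq1+\frac{4}{\log_7q-8}\quad(q>7^8),\qquad\text{and}\qquad\lim_{q\to\infty}\sigma_q=1.
$$
Theorem \ref{thm1} comes from a bound on quotient graphs, which holds for more general orders.

\begin{thm}\label{thm3}
Let $q>7^8$. Let $\G$ be the unit group of any Eichler $A$-order in $D$ of square-free level $\fa$, and put $n=\deg(\fa\fr)$. Then the diameter of $\G\bs\cT$ is at most $n+(4n+144)/(\log_7q-8)+19$.
\end{thm}

To prove this we count paths of length at most $k$ between two vertices. They correspond to rational points on an intersection of $k+1$ quadrics, and their expected number is roughly $q^{k-n}$. The Ramanujan bound gives an error term $q^{k/2}$, so it is of no use for $k<2n$. We obtain an error term $q^{3(k-n)/4+4}$, times a factor which is exponential in $k$ but independent of $q$.

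Over $\kappa$, a path is a Hecke modification along $k\infty$ between two parabolic bundles. We move the $k$ points of modification apart while keeping both bundles fixed, and we compactify by a stability condition symmetric in the two bundles. Vanishing cycles then occur only at modifications which preserve a Higgs field. These form a complete variety made of a few nearly affine pieces, so its dimension is small. Hence the cohomology in high degrees does not change as the points move, and a mean square estimate over all positions of the points controls its contribution.

The best earlier exponent we know is $2$, obtained for maximal orders by B\"ockle and Butenuth \cite{BB}. It also holds for the standard order and all odd $q$, by Lemma \ref{lemGen} below and the diameter bound $2n+3$ of \cite[Prop.~3.9]{Pap}. For cocompact unit groups over $\Q$, Steiner \cite{Steiner} reached the analogous exponent $2$ and suggested that the truth may be $1$. For Morgenstern's graphs, which have principal level, Sardari and Zargar \cite{SZ} went below the diameter bound given by the Ramanujan property, assuming a twisted Linnik-Selberg conjecture.

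Our general plan, to show by vanishing cycles that high cohomology does not vary and to bound the rest by Betti numbers, is the one Sawin \cite{Sawin1} used for arithmetic progressions. The role of Higgs fields goes back to Laumon \cite{Laumon}; see \cite{Sawin2} for its use on $\P^1$ with square-free level. The mean square estimate is modelled on the counting of pairs of quaternions of equal norm by Khayutin, Nelson and Steiner \cite{KNS}. Theorem \ref{thm2} adapts the classical sieve construction of gaps between sums of two squares.

\begin{rem}
We expect that $\sigma_q=1$ for every odd $q$, but we do not prove this for any single $q$. Theorem \ref{thm1} improves on the exponent $2$ only for $q>7^{12}$. For the remaining $q$ we know only that $1\leq\sigma_q\leq2$. See Remark \ref{remHard} for what equality would imply.
\end{rem}

\begin{rem}
When $q\geq7^{4n+152}$, Theorem \ref{thm1} says that $S(n+20)$ generates $\G$. This is sharp up to the additive constant; see Remark \ref{remSharp}.
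\end{rem}

\section{Arithmetic of quaternion orders}\label{SecArith}

For the facts on orders used below see \cite{Vigneras}. Until the end of Section \ref{SecProof}, $\La$ is an Eichler order of square-free level $\fa$, $\G=\La^\times$, $\fn=\fa\fr$ and $n=\deg\fn\geq2$. Put $\langle y,z\rangle=\Tr(y\bar z)$.

Let $x$ be a prime dividing $\fn$, with uniformizer $\pi_x$. The radical $\fP_x$ of the completion $\La_x$ is generated by an element which normalizes $\La_x$ and whose norm has valuation $1$. We have $\fP_x^2=\pi_x\La_x$. The dual lattice of $\La_x$ is $\fP_x^{-1}$, and $\fP_x^{-1}/\La_x$ has dimension $2$ over the residue field.

Fix an isomorphism $D\otimes_FK\cong\M_2(K)$, and let $O$ be the vertex of $\cT$ attached to $\M_2(\cO)$. For the standard order we arrange that $\M_2(\cO)$ contains
$$
\bi'=T^{-\deg(\fa)/2}\,\bi\qquad\text{and}\qquad\bj'=T^{-\lceil\deg(\fr)/2\rceil}\,\bj,
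$$
which is possible because they generate an $\cO$-order. If $g\in D^\times$ and $b$ is the least integer with $g\in T^b\M_2(\cO)$, then by elementary divisors
\begin{equation}\label{eqDist}
d(O,gO)=2b-\deg\Nr(g).
\end{equation}
In particular, $\G$ moves vertices through even distances.

\begin{lem}\label{lemGen}
Let $\La$ be the standard order and $B\geq0$ an integer. If every vertex of $\cT$ is within distance $B$ of $\G O$, then $S(B)$ generates $\G$.
\end{lem}
\begin{proof}
Given $\gamma\in\G$, let $O=v_0,\dots,v_l=\gamma O$ be a path with $l\geq1$. Choose $\gamma_i\in\G$ with $d(v_i,\gamma_iO)\leq B$, taking $\gamma_0=1$ and $\gamma_l=\gamma$. Each $\eta=\gamma_i^{-1}\gamma_{i+1}$ moves $O$ by at most $2B+1$, so $\eta\in T^B\M_2(\cO)$ by (\ref{eqDist}). Hence the traces of $\eta,\eta\bi',\eta\bj',\eta\bi'\bj'$ have degree at most $B$. These traces are the four coordinates of $\eta$ multiplied by elements of non-negative degree. So $\eta\in S(B)$.
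\end{proof}

\begin{lem}\label{lemVol}
The graph $\G\bs\cT$ has at most $(q+1)^n$ vertices.
\end{lem}
\begin{proof}
For a maximal order the number of vertices is
\begin{equation}\label{eqVol}
\frac{2}{(q-1)(q^2-1)}\prod_{x\in R}(q^{\deg x}-1)+\varepsilon\,\frac{q}{q+1}\,2^{\#R-1},
\end{equation}
where $\varepsilon=1$ if all places in $R$ have odd degree and $\varepsilon=0$ otherwise \cite[Thm.~5.5]{Pap2}. This is at most $q^{\deg\fr}$. The index of $\G$ in the unit group of a maximal order containing $\La$ is at most $\prod_{x\mid\fa}(q^{\deg x}+1)\leq(q+1)^{\deg\fa}$.
\end{proof}

Extend $\La$ to a sheaf of orders $\cD$ on $\P^1$ by $\cD_\infty=\M_2(\cO)$. By a \textit{module} we mean a sheaf of lattices $\cM\subset D$ whose completions have the form $h_x\cD_x$. Two modules $\cM,\cM'$ give a rank four bundle $\cE=\cHom_\cD(\cM,\cM')$, with completions $h'_x\cD_xh_x^{-1}$. The reduced norm maps $\cE$ to a line bundle of degree
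$$
k=\sum_x\deg(x)\,\ord_x\Nr(h_xh_x'^{-1}),
$$
which we denote by $\cO(k)$. We call $k$ the \textit{degree} of $(\cM,\cM')$. Let $\cE^\#\supset\cE$ be the sheaf of all $y$ with $\langle y,\cE\rangle\subset\cO(k)$. Thus $\cE^\#\cong\cE^\vee(k)$.

\begin{lem}\label{lemSplit}
We have $\cE\cong\bigoplus_{i=1}^4\cO(a_i)$ with $\sum a_i=2k-n$ and $(k-n)/2\leq a_i\leq k/2$. If $h^0(\cE)\neq0$, then $h^0(\cE)\leq\max(k,2k-n)+4$.
\end{lem}
\begin{proof}
Comparing $\deg\cE^\#=\deg\cE+2n$ with $\deg\cE^\#=4k-\deg\cE$ gives the sum. Since $D$ is a division algebra, $\Nr$ is non-zero on every line subbundle, so $2a_i\leq k$. It maps $\cE^\#\cong\bigoplus\cO(k-a_i)$ to a line bundle of degree $k+n$, so also $2(k-a_i)\leq k+n$.

The sum of the non-negative $a_i$ is at most $k$ if there are one or two of them, at most $(3k-n)/2$ if there are three, and $2k-n$ if there are four. The last claim follows.
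\end{proof}

\begin{notn}\label{notnX}
Let $v_0,v$ be vertices and let $k\geq0$ satisfy $k\equiv d(v_0,v)\pmod 2$. Choose $h,h'\in\mathrm{GL}_2(K)$ with $hO=v_0$, $h'O=v$ and $\det h'=T^k\det h$. Let $\cM,\cM'$ be the modules equal to $\La$ on the affine line, with completions $h\cD_\infty$, $h'\cD_\infty$ at $\infty$. Their degree is $k$. Put
$$
u=k-n,\qquad V=H^0(\cE),\qquad W=H^0(\cO(k))=\{f\in A\mid\deg f\leq k\}.
$$
For an effective divisor $C$ of degree $k$, let $X_C\subset\P(V)$ be the variety of all $g$ such that $\Nr(g)$ is a non-zero section with divisor $C$.
\end{notn}

A point of $X_{k\infty}(\F_q)$ is a class of $\gamma\in\G$ modulo scalars with $h'^{-1}\gamma h\in\M_2(\cO)$. Therefore
\begin{equation}\label{eqN}
\#X_{k\infty}(\F_q)=N_k(v_0,v):=\#\{\gamma\in\G/\F_q^\times\mid d(\gamma v_0,v)\leq k\}.
\end{equation}
If $m$ is odd, then $D\otimes\F_{q^m}$ is again a division algebra, because all local degrees of the extension are odd. The order $\La\otimes\F_{q^m}$ has the same square-free reduced discriminant. So everything above applies over $\F_{q^m}$, with the same $n$ and $k$.

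\section{Geometry of parabolic bundles}\label{SecGeom}

In this section we work over $\kappa$. Let $t_1,\dots,t_n$ be the roots of $\fn$, and let $U$ be their complement in $\P^1$.

A \textit{parabolic bundle} is a rank two bundle $P$ on $\P^1$ with a one-dimensional subspace $l_i$ of each fibre $P_{t_i}$. Morphisms, local or global, must respect the $l_i$. A \textit{Higgs field} on $P$ is an element of $H^0(\cEnd(P)^\vee\otimes\omega)$. Through the trace form, this is a matrix-valued differential with at most simple poles at the $t_i$, whose residues are nilpotent and kill $l_i$. Its trace is a regular differential, hence zero.

A \textit{line} $L$ is a one-dimensional subspace of the generic fibre of $P$, which we identify with the corresponding line subbundle. Put
$$
J(L)=\{i\mid L_{t_i}=l_i\},\qquad\nu(L)=\nu_P(L)=2\deg L-\deg P+\#J(L).
$$
We call $P$ \textit{simple} if $\End P=\kappa$. We call it \textit{split} if $P=L_1\oplus L_2$ with each $l_i$ in one of the summands; then $\nu(L_1)+\nu(L_2)=n$.

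\begin{lem}\label{lemLines}\hfill
\begin{enumerate}
\item The nilpotent local endomorphisms of $P$ killing $L$ form a line bundle of degree $\nu(L)-n$.
\item If $L_1\neq L_2$, then $\nu(L_1)+\nu(L_2)\leq\#(J(L_1)\triangle J(L_2))\leq n$.
\item Let $\phi\neq0$ be a Higgs field. If $\phi$ preserves $L$, then it is nilpotent with kernel $L$, and $\nu(L)\geq2$. Otherwise $\nu(L)\leq n-2$.
\item If $\nu(L)<n$ for all $L$, then $P$ is either simple, or split with $\End P=\kappa^2$. There are finitely many such split $P$ of a given degree.
\end{enumerate}
\end{lem}
\begin{proof}
Write $J$ and $J^c$ also for the sums of the $t_i$ with $i\in J(L)$ and $i\notin J(L)$. The bundle in (1) is $\cHom(P/L,L)(-J^c)$. For (2), the map $L_1\otimes L_2\to\det P$ is non-zero and vanishes at the $t_i$ with $i\in J(L_1)\cap J(L_2)$.

(3) If $\phi$ preserves $L$, its eigenvalue on $L$ is a regular differential, hence zero. Then $\phi$ is a section of $\cHom(P/L,L)\otimes\omega(J)$, which has degree $\nu(L)-2$. Otherwise $\phi$ induces a non-zero section $c_L(\phi)$ of $\cHom(L,P/L)\otimes\omega(J^c)$, which has degree $n-\nu(L)-2$.

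(4) By (1) the algebra $\End P$ has no nilpotents, so it is $\kappa$ or $\kappa^2$. A split $P$ is determined by $\deg P$, $J(L_1)$ and $\nu(L_1)$, and $0<\nu(L_1)<n$.
\end{proof}

By Tsen's theorem $D\otimes_F\kappa(T)\cong\M_2(\kappa(T))$, and $\cD\otimes\kappa$ is the sheaf of endomorphisms of a parabolic bundle $P_0$. A module $\cM$ gives a parabolic bundle $M=\cM\otimes_\cD P_0$. For the modules of Notation \ref{notnX} we get $M,M'$ with $\cE\otimes\kappa=\cHom(M,M')$, $\Nr=\det$, and $\deg M'=\deg M+k$.

\begin{lem}\label{lemSS}
All lines in $M$ and $M'$ satisfy $\nu\leq n/2$.
\end{lem}
\begin{proof}
Take $\kappa=\overline{\F}_q$. Suppose $\nu_M(L)>n/2$. By Lemma \ref{lemLines}(1) and (2), $\cEnd(M)$ then has a unique nilpotent line subbundle of degree greater than $-n/2$. It is Galois invariant, so $D$ contains a non-zero nilpotent element. This is absurd.
\end{proof}

\begin{lem}\label{lemHitchin}
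For any $P$ and any $\Delta\neq0$, the variety of Higgs fields on $P$ with determinant $\Delta$ has dimension at most $1$.
\end{lem}
\begin{proof}
It suffices to show that the variety has finitely many points at infinity. Such a point is the leading coefficient $\phi_0$ of a solution $\phi$ over $\kappa((\epsilon))$ of negative valuation. Then $\det\phi_0=0$, so $\phi_0$ is nilpotent, and its kernel $L$ has $\nu(L)\geq2$. By Lemma \ref{lemLines}(2), distinct lines with $\nu\geq2$ have distinct sets $J$, so there are finitely many possible $L$.

Choose a complement to the kernel of the linear map $c_L$, and write $\phi=b+\psi$ with $b$ in the kernel and $\psi$ in the complement. Then $b$ has leading coefficient $\phi_0$ and smaller valuation than $\psi$. Moreover
$$
\Delta=-b\cdot c_L(\psi)+\det\psi.
$$
In particular $\psi\neq0$; let $\psi_0$ be its leading coefficient. Since $\phi_0\cdot c_L(\psi_0)\neq0$, the first term on the right has smaller valuation than the second. Hence $\Delta=-\phi_0\cdot c_L(\psi_0)$. So $\phi_0$ divides $\Delta$, and there are finitely many possibilities for it up to scalars.
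\end{proof}

\textit{For the rest of this section assume that $u=k-n$ is odd.}

\begin{defn}
A \textit{pair} is an inclusion $g:P\to P'$ of parabolic bundles of degrees $\deg M$ and $\deg M'$ which is an isomorphism at every $t_i$. Its \textit{divisor} is that of $\det g$, a point of the symmetric power $U^{(k)}$. We identify the generic fibres of $P$ and $P'$, and put
$$
s(L)=\nu_P(L)+\nu_{P'}(L)-n.
$$
This integer is congruent to $u$ modulo $2$, so it is never zero. The pair is \textit{stable} if $s(L)<0$ for all $L$. It is \textit{critical} if some non-zero Higgs field on $P$ is also a Higgs field on $P'$.
\end{defn}

Criticality is a closed condition: it says that the linear map $(\phi,\phi')\mapsto g\phi-\phi'g$ has a kernel.

Let $\cB,\cB'$ be the stacks of parabolic bundles of degrees $\deg M$ and $\deg M'$, and let $Y$ be the stack of stable pairs. In all three we divide the automorphism groups by the scalars. The stacks $\cB,\cB'$ are smooth of dimension $n-3$ and have affine diagonal. The tangent space at $P$ is $H^1(\cEnd P)$, which is dual to the space of Higgs fields. Let $\rho:Y\to\cB\times\cB'$ be the forgetful map. By Lemma \ref{lemSS} every pair $M\to M'$ is stable. So the fibre of $\rho$ over $(M,M')$ is the union of the $X_C$ with $C\in U^{(k)}$.

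\begin{prop}\label{propProper}
$Y$ is an algebraic space, proper over $U^{(k)}$.
\end{prop}
\begin{proof}
For a rank two bundle $E$ put $e_E(L)=2\deg(L\cap E)-\deg E$. For distinct lines we have $e_E(L_1)+e_E(L_2)\leq0$, with equality only if $E=L_1\oplus L_2$. Let $P^-\subset P$ be the sheaf of sections whose value at each $t_i$ lies in $l_i$. Then
$$
s(L)=e_{P^-}(L)+e_{P'}(L).
$$
Under specialization of a line these numbers can only increase, so stability is an open condition. Since $|\nu_P-\nu_{P'}|\leq k$, stability bounds $\nu_P$ from above, and $Y$ is of finite type.

A non-scalar endomorphism of a pair yields one of rank one. If that is nilpotent with kernel $L$, then $s(L)\geq n$ by Lemma \ref{lemLines}(1). Otherwise $P$ and $P'$ both split along the same two lines, and $s(L_1)+s(L_2)=0$. Both cases contradict stability. Hence $Y$ has trivial stabilizers and is an algebraic space.

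We check the valuative criterion by Langton's method \cite{Langton}. Let $\cR$ be a complete discrete valuation ring with uniformizer $\epsilon$ and algebraically closed residue field. Take a stable pair over its fraction field whose divisor extends to $U^{(k)}(\cR)$. Consider the tree of lattice classes over the local ring of $\P^1_\cR$ at the generic point of the special fibre. Each lattice gives reflexive, hence locally free, extensions of $P^-\subset P\subset P'$. The determinants of these inclusions have no vertical zeros, so we obtain a pair over $\cR$. Every extension of the pair arises in this way.

The edges at a vertex correspond to the lines $L$ of the special fibre. Let $E$ be either $P^-$ or $P'$, with special fibre $\bar E$. Crossing the edge $L$ replaces $E$ by $\ker(E\to\bar E/L)$. The line $L^\dagger$ pointing back is isomorphic to $\bar E/L$, so $e_E(L^\dagger)=-e_E(L)$. Orient each edge in the direction in which $s>0$. Since $s(L_1)+s(L_2)\leq0$, every vertex has at most one outgoing edge. The stable extensions are the vertices with none. There is at most one of them, since the path joining two would contain a vertex with two outgoing edges.

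Suppose there is none. Following the arrows gives an infinite path, with bundles $E_0\supset E_1\supset\cdots$ and lines $L_0,L_1,\dots$. For both choices of $E$ we have
$$
e_E(L_{t+1})\leq-e_E(L_t^\dagger)=e_E(L_t).
$$
The sum of the two sequences stays positive, so both are eventually constant. After dropping an initial segment, $\bar E_{t+1}=L_{t+1}\oplus L_t^\dagger$ for all $t$. Thus $\epsilon:E_t/E_{t+1}\to E_{t+1}/E_{t+2}$ is an isomorphism, and $E_0/E_t$ is invertible on $\P^1_{\cR/\epsilon^t}$. By Grothendieck's existence theorem these quotients come from an invertible quotient of $E_0$ on $\P^1_\cR$. Its generic kernel $L$ is determined by the path, so it is the same for both choices of $E$. Then $s(L)=s(L_0)>0$, contradicting the stability of the generic pair.
\end{proof}

The next estimate is the key point. For $C\in U^{(k)}(\kappa)$, let $Z_C\subset Y$ be the set of critical pairs with divisor $C$ such that $P$ lies in the closure of $M$ in $\cB$, and $P'$ lies in the closure of $M'$ in $\cB'$.

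\begin{prop}\label{propDim}
We have $\dim Z_C\leq z:=\max(2,(u+3)/2)$. The critical points of $X_C$ form a set of dimension at most $z+2$.
\end{prop}
\begin{proof}
The set $Z_C$ is closed in a fibre of $Y\to U^{(k)}$, so it is complete.

Take a pair in $Z_C$ with common Higgs field $\phi$, and let $L$ be a line. If $\phi$ does not preserve $L$, then $\nu_P(L),\nu_{P'}(L)\leq n-2$. If it does, both numbers are at least $2$, and their sum is less than $n$ by stability. In either case both are less than $n$. So Lemma \ref{lemLines}(4) applies to $P$ and $P'$.

A proper specialization of a bundle has an automorphism group of larger dimension. Hence $P$ is either $M$ or split, only finitely many $P$ occur on $Z_C$, and a split $P$ has no proper specialization there. The same holds for $P'$.

Let $Z\subset Z_C$ be irreducible and closed. If the class of $P$ is not constant on $Z$, then $M$ is simple and $P\cong M$ on a dense open subset. The inclusion of this subset in $Z$ is a base change of the point $M:\mathrm{Spec}\,\kappa\to\cB$, so it is an affine morphism. Its complement therefore has pure codimension one \cite[21.12.7]{EGA}. On an irreducible component of the complement $P$ is split, hence constant. Repeating this for $P'$, we find an irreducible closed $Z'\subset Z$ with $\dim Z'\geq\dim Z-2$ on which both $P$ and $P'$ are constant.

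The points of $Z'$ are orbits of maps $g:P\to P'$ under $\mathrm{Aut}\,P\times\mathrm{Aut}\,P'$. Here $\det g=cf$, where $f$ is a fixed section with divisor $C$ and $c\in\kappa^\times$. Invariant regular functions of $g$ descend to $Z'$, so they are constant on it. We use the following invariant tensors:
\begin{itemize}
\item $c^{-1}g\otimes g$, if both bundles are simple;
\item $c^{-1}g_1\otimes g_2$, if exactly one is split and $g_1,g_2$ are the two components of $g$;
\item $c^{-1}g_{11}\otimes g_{22}$ and $c^{-1}g_{12}\otimes g_{21}$, if both are split and $g=(g_{ab})$.
\end{itemize}
They determine the orbit of $g$, except in the last case when an entry vanishes. So either $Z'$ is a point, or every $g$ in $Z'$ maps a summand $L$ of $P$ into a summand $L'$ of $P'$.

For such a triangular $g$ we have $J(L)=J(L')$. The product of the diagonal entries is $cf$, so up to automorphisms there are finitely many choices for them. The remaining entry is a section of $\cHom(P/L,L')(-J^c)$, which has degree
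$$
\deg L+\deg L'-\deg P-n+\#J(L)=\frac{u+s(L)}{2}\leq\frac{u-1}{2}.
$$
This entry matters only up to a scalar. Hence $\dim Z'\leq\max(0,(u-1)/2)$, which gives the first claim. The second follows because the fibres of $X_C\to Y$ have dimension at most $2$.
\end{proof}

Put $S=U^k$, and let $S^\circ\subset S$ be the open set of tuples with distinct entries. Let $\tilde Y^\circ\to S$ classify the non-critical stable pairs together with a flag
$$
P=P_0\subset P_1\subset\dots\subset P_k=P'
$$
in which $P_a/P_{a-1}$ has length one and is supported at the $a$-th coordinate. Forgetting the flag is a projective morphism from $\tilde Y^\circ$ to the non-critical part of $Y_S=Y\times_{U^{(k)}}S$. It is an isomorphism over $S^\circ$.

Let $\tilde X$ be the fibre of $\tilde Y^\circ$ over $(M,M')$, with projection $\varpi:\tilde X\to S$. This morphism of varieties is defined over $\F_q$. Indeed, the flags are flags of $\cD$-submodules of $\cM'$, and the Higgs fields on $M$ are spanned by $H^0(\cEnd(\cM)^\vee\otimes\omega)$, and likewise for $M'$.

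\begin{lem}\label{lemSmooth}
The morphism $\tilde Y^\circ\to\cB\times\cB'\times S$ is smooth of relative dimension $u+3$. In particular, so is $\varpi$.
\end{lem}
\begin{proof}
Over $\cB\times S$, the space $\tilde Y^\circ$ is open in a tower of $k$ $\P^1$-bundles. So it suffices to show that, with $P$ and the points fixed, the deformations of the flag map onto $H^1(\cEnd P')$.

For each point $x$ of the divisor choose $\xi_x$ in the completion of $\cEnd P$ at $x$. Moving the flag by $1+\varepsilon\xi_x$, where $\varepsilon^2=0$, deforms $P'$. The class of this deformation pairs with a Higgs field $\phi$ on $P'$ to give $\pm\sum_x\mathrm{Res}_x\mathrm{tr}(\phi\xi_x)$. If this vanishes for all choices of the $\xi_x$, then $\phi$ is also a Higgs field on $P$. As the pair is not critical, $\phi=0$. This proves surjectivity. The relative dimension is $k-(n-3)$.
\end{proof}

\begin{prop}\label{propLisse}
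Let $u>0$, and let $\ell$ be a prime not dividing $q$. Then $R^i\varpi_!\Q_\ell$ is lisse on $S$ for all $i>w:=\frac32u+8$.
\end{prop}
\begin{proof}
It suffices to show that the specialization map from any geometric point $x$ of $S$ to the geometric generic point is bijective. Pull everything back to a strictly henselian trait whose closed point maps to $x$ and whose generic point $\eta$ maps to the generic point of $S$. Let $C$ be the divisor of $x$.

Let $\cK$ be the derived direct image with compact supports of $\Q_\ell$ under $\tilde X\to Y_S$. By Proposition \ref{propProper}, the specialization map is the map on cohomology induced by $\cK_x\to R\Psi\cK$, where $R\Psi$ denotes nearby cycles.

We claim that this is an isomorphism at non-critical points. The direct image of $\Q_\ell$ under $\tilde X\to\tilde Y^\circ$ is, by base change, the pull-back of a fixed complex on $\cB\times\cB'$. A constructible complex over a field is universally locally acyclic \cite[2.16]{Del1}. By Lemma \ref{lemSmooth}, the pull-back is therefore locally acyclic over $S$. This property survives the proper map which forgets the flag, and the claim follows.

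At critical points $\cK_x$ vanishes. Both complexes vanish outside the preimage of the closure of $(M,M')$. We thus have a distinguished triangle
$$
R\Gamma_c(\tilde X_x,\Q_\ell)\to R\Gamma_c(\tilde X_{\bar\eta},\Q_\ell)\to R\Gamma(Z_C,R\Psi\cK)\to.
$$
The variety $\tilde X_{\bar\eta}$ has dimension at most $u+3$. Since $\eta$ lies over $S^\circ$, its map to $Y_{\bar\eta}$ has fibres of dimension at most $2$. Hence $\cK_{\bar\eta}$ lies in ${}^pD^{\leq u+5}$ \cite[4.2.4]{BBD}. Nearby cycles are right t-exact \cite[4.4.2]{BBD}, so the same is true of $R\Psi\cK$. This means that its $b$-th cohomology sheaf has support of dimension at most $u+5-b$.

On $Z_C$, that sheaf has no cohomology above degree $2\min(z,u+5-b)$, which is at most $z+u+5-b$. So the third term of the triangle vanishes above degree $u+5+z$. The specialization map is therefore bijective for $i>u+6+z=\frac32u+\frac{15}2$.
\end{proof}

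\section{A mean square estimate}\label{SecMean}

We return to $\F_q$. Apply Notation \ref{notnX} to $(v_0,v,k)$ and to a second triple $(v_0,v',k)$, with the same $h$, and write $X'_C$ for the varieties attached to the latter. In this section the implied constants depend only on $n$ and $k$.

\begin{prop}\label{propMean}
If $u>0$, then
$$
\sum_C\big|\#X_C(\F_q)-\#X'_C(\F_q)\big|^2\ll q^{k+\frac32u+6},
$$
where $C$ runs over the effective divisors of degree $k$ defined over $\F_q$.
\end{prop}

By Lemma \ref{lemSplit}, $\dim V=2k-n+4$. Call $\theta\in W^*$ \textit{major} if it kills $H^0(\cO(k)(-H))$ for some effective divisor $H$ of degree at most $u/2$. Call it \textit{minor} otherwise.

\begin{lem}\label{lemMinor}
The number of $(\theta,g)\in W^*\times V$ with $\theta$ minor and $\theta(\langle g,V\rangle)=0$ is $O(q^{k+u/2+4})$.
\end{lem}
\begin{proof}
The contribution of $g=0$ is at most $q^{k+1}$. For $g\neq0$, let $H_g$ be the divisor of zeros of $g$ as a section of $\cE^\#$, and put $j=\deg H_g$. Pairing with $g$ gives an exact sequence
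$$
0\to\cN_g\to\cE\to\cO(k)(-H_g)\to0.
$$
We have $j\leq k$ because $\langle g,g\rangle\neq0$. So at most $q^{j+h^1(\cN_g)}$ functionals kill $\langle g,V\rangle$.

First, consider the $g$ with $h^1(\cN_g)=0$. Then $\langle g,V\rangle=H^0(\cO(k)(-H_g))$, so a minor $\theta$ can occur only if $j>u/2$. Fix $j$, and fix the set of primes dividing $\fn$ which occur in $H=H_g$; let $b$ be their total degree. There are $O(q^{j-b})$ such $H$, and $q^j$ functionals for each.

The element $g$ is a section of $\cE\cap\cE^\#(-H)$. At a prime $x\mid\fn$ of multiplicity $a\geq1$ in $H$, this sheaf is $\fP_x^{2a-1}$. So it is the sheaf of homomorphisms between two modules of degree
$$
k_1=k-2j+b\leq k-j<n+u/2.
$$
By Lemma \ref{lemSplit}, the contribution is
$$
\ll q^{k-k_1}\cdot q^{\max(k_1,2k_1-n)+4}\leq q^{k+u/2+4}.
$$

Next, consider the $g$ with $h^1(\cN_g)>0$. For a two-dimensional $F$-subspace $\Pi\subset D$ put
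$$
\Pi^\flat=\Pi\cap\cE,\qquad\Pi^\#=\Pi\cap\cE^\#,\qquad e=e(\Pi)=\deg\Pi^\#-k.
$$
By Serre duality, $h^1(\cN_g)$ is the dimension of the space of sections of the bundle $(\cE^\#/\cO(H_g)g)(-k-2)$. A non-zero section spans the line subbundle coming from some $\Pi\ni g$, and that subbundle has degree $e-j-2$. Hence
\begin{equation}\label{eqPlanes}
q^{j+h^1(\cN_g)}\leq2q^j(q^{h^1(\cN_g)}-1)\leq2\sum_{\Pi\ni g,\ e(\Pi)\geq j+2}q^{e(\Pi)-1}.
\end{equation}

We sum (\ref{eqPlanes}) over $g$ by fixing $\Pi$ first. For $a=1,2$, let $\fn_a$ be the product of the primes at which $\Pi^\#/\Pi^\flat$ has length $a$, and put $n_a=\deg\fn_a$. These polynomials divide $\fn$ and are coprime. We have
$$
\deg\Pi^\flat=k+e-n_1-2n_2.
$$
Suppose $\Pi$ occurs in (\ref{eqPlanes}) for some $g$. At the primes dividing $\fn_2$ we have $\Pi^\flat=\pi_x\Pi^\#$. So $g$ spans a line subbundle of $\Pi^\flat$ whose degree lies between $0$ and $j-n_2\leq e-n_2-2$. This has two consequences. The first is
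\begin{equation}\label{eqE}
e\geq n_2+2.
\end{equation}
The second is that the quotient by this subbundle has degree at least $k-n_1-n_2+2>0$, so $H^1(\Pi^\flat)=0$. Thus $\Pi$ contains exactly $q^{k+e-n_1-2n_2+2}$ elements of $V$.

It remains to count the planes with given $\fn_1,\fn_2,e$ satisfying (\ref{eqE}). Let $y_1,y_2$ be an $A$-basis of $\Pi\cap\La$, and put
$$
\psi=\bar y_1y_2-\bar y_2y_1,\qquad\psi'=y_2\bar y_1-y_1\bar y_2.
$$
These elements have trace zero, and they are well defined up to a common factor in $\F_q^\times$. Their common norm is the Gram determinant of $y_1,y_2$, which is non-zero as $\Nr$ is anisotropic. One checks that $y_a\psi=\psi'y_a$. Hence $\Pi=\{y\mid y\psi=\psi'y\}$, and $(\psi,\psi')$ determines $\Pi$.

At a prime $x\mid\fn_a$, the lattice $\Pi^\flat$ has a basis with $a$ members in $\fP_x$. So $\psi,\psi'\in\fP_x$, and $\Nr(\psi)$ is divisible by $\fn_1\fn_2^2$. At infinity, $\psi$ and $\psi'$ have poles of order at most $k-\deg\Pi^\flat=n_1+2n_2-e$ as sections of $\cEnd\,\cM$ and $\cEnd\,\cM'$. Therefore $\Nr(\psi)/\fn_1\fn_2^2$ is a non-zero polynomial of degree at most $n_1+2n_2-2e$. In particular $e\leq n$. Moreover, by (\ref{eqE}),
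$$
\frac{\psi\,dT}{\fn_1\fn_2}\qquad\text{and}\qquad\frac{\psi'\,dT}{\fn_1\fn_2}
$$
are Higgs fields on $M$ and $M'$. By Lemma \ref{lemHitchin} and B\'ezout's theorem, each value of $\Nr(\psi)$ arises from $O(q^2)$ couples $(\psi,\psi')$, hence from $O(q)$ planes. So there are $O(q^{n_1+2n_2-2e+2})$ planes.

The number of triples $(\fn_1,\fn_2,e)$ is bounded in terms of $n$, and each contributes
$$
\ll q^{e-1}\cdot q^{k+e-n_1-2n_2+2}\cdot q^{n_1+2n_2-2e+2}=q^{k+3}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{propMean}]
Let $\chi$ be a non-trivial additive character of $\F_q$. Put
$$
r(f)=\#\{g\in V\mid\Nr(g)=f\},\qquad G(\theta)=\sum_{g\in V}\chi(\theta(\Nr\,g)),
$$
and define $r'$, $G'$ in the same way for $v'$.

Suppose $\theta$ is major, with divisor $H$. Then $\theta(\Nr\,g)$ depends only on the image of $g$ in $\cE|_H$, and $V\to\cE|_H$ is surjective by Lemma \ref{lemSplit}. The sheaves $\cE$ for $v$ and $v'$ agree on the affine line. At $\infty$ they differ by left multiplication by an element of norm $1$. Hence $G(\theta)=G'(\theta)$.

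For every $\theta$ we have $|G(\theta)|^2\leq q^{\dim V}\#\{g\mid\theta(\langle g,V\rangle)=0\}$. Parseval's identity and Lemma \ref{lemMinor} give
$$
\sum_{f\in W}|r(f)-r'(f)|^2\ll q^{-k-1}\cdot q^{2k-n+4}\cdot q^{k+u/2+4}=q^{k+\frac32u+7}.
$$
Finally, $\#X_C(\F_q)$ is the average of $r(f)$ over the $q-1$ sections $f$ with divisor $C$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{SecProof}

Write $q_m=q^m$, and fix an embedding of $\overline\Q_\ell$ in $\mathbb{C}$. In this section the implied constants may depend on everything except $m$ and the point $x$.

\begin{lem}\label{lemSpread}
Let $\cV$ be a formal difference of mixed lisse sheaves on $S$ over $\F_q$, with trace function $t$. Suppose that
$$
\sum_{x\in S^\circ(\F_{q_m})}|t(x)|^2\ll q_m^{k+w}\qquad\text{for odd }m.
$$
Then there is an even $m_0$ such that $|t(x)|\ll q_m^{w/2}$ for all $m\equiv1\pmod{m_0}$ and all $x\in S(\F_{q_m})$.
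\end{lem}
\begin{proof}
The irreducible constituents of $\cV$ are pure \cite[3.4.1]{Del2}. One which is not geometrically irreducible is induced from a proper extension of $\F_q$, and has trace zero over $\F_{q_m}$ when $m$ is prime to the degree of that extension. Take $m_0$ even and divisible by all these degrees.

For $m\equiv1\pmod{m_0}$ we can then write $t(x)=\sum_\tau c_\tau(m)t_\tau(x)$. Here $\tau$ runs over a finite set of lisse Weil sheaves of weight $0$, which are geometrically irreducible and pairwise geometrically non-isomorphic. By \cite[3.3.1]{Del2},
$$
q_m^{-k}\sum_{x\in S^\circ(\F_{q_m})}t_\tau(x)\overline{t_{\tau'}(x)}=\delta_{\tau\tau'}+O(q_m^{-1/2}).
$$
So the hypothesis gives $\sum_\tau|c_\tau(m)|^2\ll q_m^w$. The functions $t_\tau$ are bounded on all of $S$, and the lemma follows.
\end{proof}

We also need a theorem of Wan and Zhang \cite[\S1.2]{WZ}. If a subvariety of $\mathbb{A}^a$ is defined by $r\leq a$ equations of degree at most $\delta$ and has dimension $a-r$, then the sum of its compactly supported $\ell$-adic Betti numbers is at most
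\begin{equation}\label{eqBetti}
\binom{a-1}{r-1}(\delta+1)^a.
\end{equation}
(The earlier bound $3(\delta+2)^{a+r}$ of Katz \cite{Katz} would give our theorems with larger constants.)

\begin{thm}\label{thmCount}
Let $q$ be any odd prime power, and let $u=k-n$ be positive and odd. If $d(v_0,v)\equiv d(v_0,v')\equiv k\pmod2$, then
$$
|N_k(v_0,v)-N_k(v_0,v')|\leq6^{\,n+2u+4}\,q^{\frac34u+4}.
$$
\end{thm}
\begin{proof}
A prime will mark the objects attached to $v'$. Recall that $w/2=\frac34u+4$.

First, we compare the fibres of $\tilde X$ and $\tilde X'$ over large fields. Put
$$
\cV=\sum_{i>w}(-1)^i\big([R^i\varpi_!\Q_\ell]-[R^i\varpi'_!\Q_\ell]\big).
$$
It is lisse by Proposition \ref{propLisse}. By the trace formula and \cite[3.3.1]{Del2}, its trace function satisfies
$$
\#\tilde X_x(\F_{q_m})-\#\tilde X'_x(\F_{q_m})=t(x)+O(q_m^{w/2}).
$$
For $x\in S^\circ$ with divisor $C$, the fibre $\tilde X_x$ is the non-critical part of $X_C$. By Proposition \ref{propDim} the critical part has $O(q_m^{(u+7)/2})$ points. So Proposition \ref{propMean}, applied over $\F_{q_m}$ for odd $m$, gives the hypothesis of Lemma \ref{lemSpread}. At $x_0=(\infty,\dots,\infty)$ we obtain
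\begin{equation}\label{eqFlag}
\#\tilde X_{x_0}(\F_{q_m})-\#\tilde X'_{x_0}(\F_{q_m})\ll q_m^{\frac34u+4}\qquad(m\equiv1\bmod m_0).
\end{equation}
After enlarging $m_0$, this also holds with $k$ replaced by any $j\equiv k\pmod 2$ with $n<j\leq k$.

Next, we remove the flags. For $j\equiv k\pmod2$, let $p_j$ be the number of units $\gamma$ of $\La\otimes\F_{q_m}$, modulo scalars, with $d(\gamma v_0,v)=j$. Let $p_j^\circ$ be the number of non-critical ones. Criticality is unchanged when $\cM'$ is twisted by a line bundle, so we may apply Section \ref{SecGeom} with $j$ in place of $k$. Lemma \ref{lemSmooth} and Proposition \ref{propDim} give
$$
p_j^\circ\ll q_m^{j-n+3},\qquad p_j-p_j^\circ\ll q_m^{\max(4,(j-n+7)/2)}.
$$
A flag over $x_0$ is a walk of length $k$ from $\gamma v_0$ to $v$ in the $(q_m+1)$-regular tree. The number $\mu_j$ of such walks depends only on $j$, $k$ and $q_m$. We have $\mu_k=1$. Also $\mu_j\ll q_m^{(k-j)/2}$, because exactly $(k-j)/2$ steps lead away from $v$. Hence
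$$
\#\tilde X_{x_0}(\F_{q_m})=\sum_{j\leq k}\mu_jp_j^\circ=\sum_{n<j\leq k}\mu_jp_j+O(q_m^{(u+7)/2}).
$$
By (\ref{eqFlag}) and induction on $k$, we get $p_j-p'_j\ll q_m^{\frac34(j-n)+4}$ for $n<j\leq k$. For $j<n$ we have $p_j,p'_j\ll q_m^4$. Summing over $j$ gives
\begin{equation}\label{eqLarge}
E_m:=\#X_{k\infty}(\F_{q_m})-\#X'_{k\infty}(\F_{q_m})\ll q_m^{w/2}\qquad(m\equiv1\bmod m_0).
\end{equation}

Finally, we descend to $m=1$. The variety $X_{k\infty}$ is the quotient by $\pm1$ of the affine variety $\Nr(g)=1$. The latter is defined by $k+1$ quadratic equations in $a=n+2u+4$ variables. By Lemma \ref{lemSmooth} and Proposition \ref{propDim}, its dimension is at most $u+3=a-(k+1)$. So it is empty or has exactly this dimension. By (\ref{eqBetti}), the Betti numbers of $X_{k\infty}$ sum to at most $2^{a-1}3^a$, and the same holds for $X'_{k\infty}$.

Thus $E_m=\sum\pm\alpha^m$ for a list of at most $6^a$ complex numbers $\alpha$. Grouping them by the value $\beta=\alpha^{m_0}$, we get $E_{1+m_0l}=\sum_\beta c_\beta\beta^l$ for $l\geq0$, where $c_\beta$ is the sum of the corresponding terms $\pm\alpha$. The bound (\ref{eqLarge}) forces $c_\beta=0$ whenever $|\beta|>q^{m_0w/2}$. Hence $|E_1|\leq6^aq^{w/2}$. By (\ref{eqN}), this is the theorem.
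\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm1}]
Let $u$ be the least odd integer with
$$
u\geq16+\frac{4n+144}{\log_7q-8},
$$
and put $k=n+u$. This inequality is equivalent to $q^{u/4-4}\geq7^{n+2u+4}$.

Fix $v_0$. At least $q^k$ vertices lie at distance $k$ from it. By Lemma \ref{lemVol}, some $\G$-orbit contains at least $q^k/(q+1)^n\geq(6/7)^nq^u$ of them. For $v'$ in this orbit,
$$
N_k(v_0,v')\geq(6/7)^nq^u>6^{n+2u+4}q^{\frac34u+4}.
$$
Theorem \ref{thmCount} now shows that $N_k(v_0,v)>0$ whenever $d(v_0,v)\equiv k\pmod2$. Every other vertex is adjacent to such a $v$. So the diameter of $\G\bs\cT$ is at most $k+1$, which proves Theorem \ref{thm3}. Theorem \ref{thm1} follows by Lemma \ref{lemGen}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{SecLower}

Let $\La$ be the standard order, and assume that all places in $R$ have odd degree. Then $n=\deg\fr$ is even and $A[\bi]=\F_{q^2}[T]$. The elements $1,\bi,\bj',\bi\bj'$ form a basis of $\M_2(\cO)$, since their discriminant is a unit.

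Write $g\in\La$ as $y+z\bj$ with $y,z\in\F_{q^2}[T]$. Then $\Nr(g)=y\bar y-\fr z\bar z$. If $z\neq0$ and $\deg\Nr(g)\leq1$, the leading terms must cancel. So $\deg y=\deg z+n/2$, and (\ref{eqDist}) gives
\begin{equation}\label{eqOdd}
d(O,gO)=2\deg y-\deg\Nr(g)=n+2\deg z-\deg\Nr(g).
\end{equation}
It follows that $d(O,\gamma O)=2\norm{\gamma}$ for all $\gamma\in\G$; when $z=0$ both sides vanish.

\begin{lem}\label{lemConverse}
If $S(B)$ generates $\G$, then every vertex of $\cT$ is within distance $B$ of $\G O$.
\end{lem}
\begin{proof}
We may assume that $B$ is an integer. The balls of radius $B$ around $O$ and $\gamma O$ meet for every $\gamma\in S(B)$. So the union of the balls around the points of $\G O$ is a $\G$-invariant subtree. As $\G\bs\cT$ is finite, all vertices are at bounded distance from this subtree. No proper subtree of $\cT$ has that property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
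Fix $e\geq0$ and put $s=4e+3$. There are at least $q^s/2s\geq q^{2e+1}$ monic primes of degree $s$. Assign a different one, $\fp_f$, to each non-zero $f\in A$ of degree at most $2e$. The conditions
\begin{equation}\label{eqCRT}
T+(T+1)\fp f\equiv\fp_f\pmod{\fp_f^2}\qquad\text{for all }f
\end{equation}
define an invertible residue class of $\fp$ modulo a polynomial of degree $b=2s(q^{2e+1}-1)$.

By Weil's theorem for Dirichlet $L$-functions (see \cite[Ch.~4]{Rosen}), the von Mangoldt function summed over the monic polynomials of degree $l$ in this class is at least $q^{l-b}-bq^{l/2}$. Proper prime powers contribute at most $2q^{l/2}$. So the class contains a monic prime $\fp$ of degree $l=4b+1$. Let $D$ be the algebra with $\fr=(T+1)\fp$. Both of its ramified places have odd degree, and $n=4b+2$.

By Eichler's theorem the right ideals of $\La$ are principal, so there is a $\beta\in\La$ with $\Nr(\beta)\in\F_q^\times T$. For $\gamma\in\G$ write $\gamma^{-1}\beta=y+z\bj$. Then
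$$
y\bar y=cT+\fr z\bar z\qquad\text{for some }c\in\F_q^\times.
$$
A prime of odd degree is inert in $\F_{q^2}[T]$, so it divides $y\bar y$ to an even power. This excludes $z=0$. If $z\neq0$ and $\deg z\leq e$, put $f=c^{-1}z\bar z$. Then $\fp_f$ divides $y\bar y$ exactly once by (\ref{eqCRT}), which is again impossible. Hence $\deg z\geq e+1$, and (\ref{eqOdd}) gives
$$
d(\gamma O,\beta O)\geq n+2e+1\qquad\text{for all }\gamma\in\G.
$$
By Lemma \ref{lemConverse}, every generating set contains an element with $\norm{\gamma}\geq n+2e+1$.

Finally, $q^{2e+1}\leq n\leq8sq^{2e+1}$ and $s\leq3(2e+1)\leq3\log_qn$. Therefore $q^{2e+1}\geq n/(24\log_qn)$, so $2e+1\geq\log_qn-\log_q\log_qn-3$. Letting $e\to\infty$ proves the theorem.
\end{proof}

\begin{rem}\label{remSharp}
Suppose $q>n$. Then (\ref{eqVol}) is at least $2q^{n-3}(1-1/q)^n>2q^{n-4}$, while a ball of radius $B$ has at most $2q^B$ vertices. By Lemma \ref{lemConverse}, $S(n-4)$ fails to generate $\G$ for every algebra considered in this section.
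\end{rem}

\begin{rem}\label{remHard}
Suppose $\sigma$ is admissible for $q$. Lemma \ref{lemConverse} and (\ref{eqOdd}), applied to the vertex $\beta O$, show that for every $\fr$ as in this section and prime to $T$, the congruence $y\bar y\equiv T\pmod\fr$ has a solution with $\deg y\leq\frac12\sigma\deg\fr+O(1)$. So $\sigma_q=1$ would give solutions of degree $(\frac12+o(1))\deg\fr$. We know no way to obtain these for a fixed $q$.
\end{rem}

\end{document}
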